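\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage{hyperref}
\usepackage[a4paper,scale={0.72,0.76}]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Internal partitions via energy barriers]{Internal partitions via energy barriers:\\
DeVos's conjecture for degrees 5, 8 and 10}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An internal partition of a graph splits the vertices into two non-empty classes in such a way
that no vertex has more neighbours in the other class than in its own. Equivalently, it is a
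non-constant local minimum of the energy of the ferromagnetic Ising model in zero field. A
conjecture going back to DeVos says that, for each $d$, only finitely many $d$-regular graphs
have no internal partition. This was known for $d\leq 4$ and $d=6$. We prove it for $d=5$,
the smallest open case, and for $d=8$ and $d=10$. In fact, every large graph with maximal
degree at most $10$ and no vertex of degree $7$ or $9$ has an internal partition. For
arbitrary bounded degrees we show that a large graph has an internal partition unless it
contains a subgraph of bounded size with average degree above $4$.

The proof examines the \emph{energy barrier} between the two constant configurations. When
there is no internal partition, greedy removal of vertices yields an optimal path that climbs
and descends at a linear rate on the two sides of a single saddle. The vertices flipped near
the saddle span a sparse subgraph. Flipping them in an order given by a correlated Gaussian
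field produces a lower path, which is a contradiction.
\end{abstract}

\maketitle


\section{Introduction and main theorems}

A ferromagnet that is cooled abruptly need not end up uniformly magnetised. It may freeze in a
state with two domains, in which every spin agrees with at least half of its neighbours, so
that no single flip lowers the energy. In graph theory such a state is called an
\emph{internal partition} (or a friendly, or satisfactory, partition). Complete graphs have
none. The question is whether a graph of bounded degree can avoid them when it is large.

Partitions under degree constraints have a long history. Stiebitz~\cite{S96} showed that a
graph of minimal degree $a+b+1$ splits into two parts of minimal degrees at least $a$ and $b$,
which just falls short of an internal partition. Kaneko~\cite{K98}, Diwan~\cite{D00}, and Ma
and Yang~\cite{MY19} improved this for graphs without certain short cycles. Bazgan, Tuza and
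Vanderpooten~\cite{BTV06} showed that the existence of an internal partition is NP-complete in
general, and can be decided in polynomial time when the maximal degree is at most $4$. For
regular graphs, DeVos~\cite{DV09} raised the following problem, which appears as a conjecture
in Ban and Linial~\cite{BL16}.

\begin{conjecture}
\label{conj:devos}
For every $d$, all but finitely many $d$-regular graphs have an internal partition.
\end{conjecture}

\noindent
The cases $d\leq2$ are trivial. The cases $d=3,4$ are due to Sh afique and Dutton~\cite{SD02},
and $d=6$ to Ban and Linial~\cite{BL16}. To our knowledge no other case was known. Linial and
Louis~\cite{LL20} treated almost all regular graphs of even degree. Anastos, Cooley, Kang and
Kwan~\cite{ACKK24} proved a version in which a small proportion of the vertices may violate the
constraint. B\"arnkopf, Nagy and Paulovics~\cite{BNP24} studied $d=5$, for which they settled the
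case of Abelian Cayley graphs and found, in general, two subgraphs of minimal degree $3$ with a
small intersection. The conjecture asks for two such subgraphs that are disjoint.

In the present paper we approach the problem through \emph{metastability}. Dommers, den
Hollander, Jovanovski and Nardi~\cite{DHJN17} analysed the energy landscape of the Ising model
on the Configuration Model by comparing two kinds of paths. Greedy removal of vertices bounds
the depth of the valleys, while a sweep through the vertices, along which the edge boundary
concentrates, bounds the barrier between the two constant configurations. They compare barriers
in order to exclude deep valleys. We use the same two kinds of paths, on a deterministic graph,
to prove that a valley must exist.

In Section~\ref{ss:ising} we translate the problem into the language of the Ising model, and in
Section~\ref{ss:barrier} we define the geometric objects that we need. Section~\ref{ss:examples}
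lists three examples. The main theorems are stated in Section~\ref{ss:main} and discussed in
Section~\ref{ss:discussion}.


\subsection{Ising energy and internal partitions}
\label{ss:ising}

Let $G=(V,E)$ be a finite simple graph with $n$ vertices, and write $d_v$ for the degree of $v$.
For $S\subseteq V$, let $e(S)$ be the number of edges inside $S$. For disjoint $S,T\subseteq V$,
let $e(S,T)$ be the number of edges between them. We write $d_v(S)$ for the number of neighbours
of $v$ in $S$.

Identify $S$ with the spin configuration that is $+1$ on $S$ and $-1$ elsewhere. Up to an affine
change, the Ising energy in zero field is
\begin{equation}
\cH(S)=e(S,V\setminus S).
\end{equation}
It satisfies $\cH(S)=\cH(V\setminus S)$, and
\begin{equation}
\label{eq:flip}
\cH(S\setminus\{v\})-\cH(S)=2d_v(S)-d_v,\qquad v\in S.
\end{equation}
The pair $(S,V\setminus S)$ is an \emph{internal partition} when both sets are non-empty and every
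vertex $v$ has at least $d_v/2$ neighbours in its own set. By \eqref{eq:flip}, this says that $S$
is a non-constant configuration whose energy cannot be lowered by one flip.


\subsection{Cores and the energy barrier}
\label{ss:barrier}

\begin{definition}
\label{def:barrier}
{\rm (a)} A core is a non-empty set $C\subseteq V$ with $d_v(C)\geq d_v/2$ for all $v\in C$. A set
is core-free when it contains no core.\\
{\rm (b)} The height of an ordering $v_1,\ldots,v_n$ of $V$ is $\max_i\cH(\{v_1,\ldots,v_i\})$. The
energy barrier $\Gamma^\star$ is the minimal height of an ordering.\\
{\rm (c)} The slope of a vertex $v$ is $s_v=1$ when $d_v$ is odd, and $s_v=2$ when $d_v$ is even.
For $U\subseteq V$ we put $s(U)=\sum_{v\in U}s_v$.
\end{definition}

\noindent
An ordering describes a monotone path from all spins down to all spins up, and $\Gamma^\star$ is
also known as the cutwidth of $G$. The role of the slope comes from parity:
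\begin{equation}
\label{eq:parity}
d_v(S)<\tfrac12 d_v\quad\Longrightarrow\quad d_v(S)\leq\tfrac12(d_v-s_v).
\end{equation}
Thus a flip of $v$ that lowers the energy lowers it by at least $s_v$. A graph has an internal
partition if and only if it has two disjoint cores (Lemma~\ref{lem:cores}).


\subsection{Examples}
\label{ss:examples}

\subsubsection{Complete and complete bipartite graphs}
A core of $K_{d+1}$ contains more than half of the vertices. For odd $d$, a core of $K_{d,d}$
contains more than half of each side. Hence these graphs have no internal partition, and
exceptions must be allowed in Conjecture~\ref{conj:devos}.

\subsubsection{Graphs without $4$-cycles}
For $d\geq3$, every $d$-regular graph without $4$-cycles has an internal partition, by
\cite{MY19}. The hypothesis of this theorem fails as soon as a single $4$-cycle is present.

\subsubsection{Graphs with a small bisection}
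A core-free set $U$ satisfies $\cH(U)\geq s(U)$ (Lemma~\ref{lem:peel}). Hence a $d$-regular graph
has an internal partition when it can be split into equal halves by cutting fewer than $n/2$ edges
($d$ odd) or fewer than $n$ edges ($d$ even). This well-known criterion cannot settle $d=10$:
by the isoperimetric bound of Bollob\'as~\cite{B88}, with high probability every bisection of a
random $10$-regular graph cuts more than $1.1\,n$ edges.


\subsection{Main theorems}
\label{ss:main}

Our first theorem concerns small degrees and does not require regularity.

\begin{theorem}
\label{thm:small}
There is an $n_0\in\N$ such that every graph with at least $n_0$ vertices, with maximal degree at
most $10$, and with no vertex of degree $7$ or $9$, has an internal partition. In particular,
Conjecture~{\rm\ref{conj:devos}} holds for $d=5$, $d=8$ and $d=10$.
\end{theorem}

Our second theorem holds for all degrees. It shows that a large counterexample must contain a
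dense subgraph of bounded size.

\begin{theorem}
\label{thm:sparse}
For every $\Delta\geq3$ there is an $M\in\N$ with the following property. Let $G$ have at least $M$
vertices and maximal degree at most $\Delta$. Then $G$ has an internal partition in each of the
following cases:\\
{\rm (a)} $e(U)\leq2|U|$ for all $U\subseteq V$ with $|U|\leq M$.\\
{\rm (b)} All degrees are even, and $e(U)\leq3|U|$ for all $U\subseteq V$ with $|U|\leq M$.
\end{theorem}


\subsection{Discussion}
\label{ss:discussion}

We comment on the scope of these results and on the origin of the ideas.

\medskip\noindent
{\bf 1.}
We do not prove Conjecture~\ref{conj:devos} in full. The cases $d=7$, $d=9$ and $d\geq11$ remain
open. The hypothesis of Theorem~\ref{thm:small} is equivalent to
\begin{equation}
\label{eq:five}
d_v\leq5s_v\qquad\forall\,v\in V,
\end{equation}
which is why the odd degree $5$ and the even degree $10$ appear together. The constants $n_0$ and
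$M$ are effective but very large, and we make no attempt to list the exceptional graphs.

\medskip\noindent
{\bf 2.}
An extremal partition into two core-free sets is also at the heart of \cite{S96}, \cite{K98},
\cite{D00} and \cite{MY19}. There a few vertices are exchanged between the two sets, and short
cycles can obstruct the exchange. We regard the extremal partition as the saddle of an optimal
path, as in \cite{DHJN17}, and reorder a long stretch of that path at once (see
Fig.~\ref{fig:saddle}). The energy available for the detour grows linearly with the length of the
stretch. Its cost is governed by the subgraph spanned by the stretch, which is sparser than $G$
because it is core-free. Short cycles play no role in this comparison.

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=0.9]
\draw[->] (0,0) -- (8.6,0);
\draw[->] (0,0) -- (0,3.7) node[left] {$\cH$};
\draw[thick] (0,0) -- (4,3.2) -- (8,0);
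\draw[thick,dashed] (2.5,2) .. controls (3.4,2.65) and (4.6,2.65) .. (5.5,2);
\draw[dotted] (0,3.2) -- (4,3.2);
\draw[dotted] (2.5,0) -- (2.5,2);
\draw[dotted] (5.5,0) -- (5.5,2);
\node[left] at (0,3.1) {$\Gamma^\star$};
\node[below] at (0,0) {$\emptyset$};
\node[below] at (2.5,0) {$S_L$};
\node[below] at (5.5,0) {$S_L\cup Z_L$};
\node[below] at (8,0) {$V$};
\end{tikzpicture}
\end{center}
\caption{\small An optimal path in a graph without an internal partition (solid), and the detour
obtained by reordering the set $Z_L$ (dashed).}
\label{fig:saddle}
\end{figure}

\medskip\noindent
{\bf 3.}
Cutting a graph along the level sets of a Gaussian field is not our idea. On regular trees and
graphs of large girth it goes back to Cs\'oka, Gerencs\'er, Harangi and Vir\'ag~\cite{CGHV15} and
Lyons~\cite{L17}. Gaspers~\cite{G26} recently used Gaussian sweeps to bound the pathwidth, cutwidth
and bisection width of arbitrary graphs of small degree. Lemma~\ref{lem:sweep} is a variant of
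this method in which the spins outside the swept set are frozen. We prove it in full.

\medskip\noindent
{\bf 4.}
The proofs give a polynomial-time algorithm. Run them on an arbitrary ordering instead of an
optimal one. The absence of an internal partition is used only to conclude that certain explicit
sets are core-free, and when one of them is not, we obtain two disjoint cores. Otherwise some
reordering of a set of bounded size, which can be found by exhaustive search, lowers the height.
This can happen at most $|E|$ times.

\medskip\noindent
{\bf Outline.}
Section~\ref{s:landscape} describes the energy landscape of a graph without an internal partition.
Section~\ref{s:sweep} constructs the Gaussian sweep. Section~\ref{s:proofs} combines the two to
prove Theorems~\ref{thm:sparse} and~\ref{thm:small}. Appendix~A lists the numerical values that
are used.


\section{The energy landscape without an internal partition}
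\label{s:landscape}

We begin with two standard lemmas about cores.

\begin{lemma}
\label{lem:cores}
A graph has an internal partition if and only if it has two disjoint cores.
\end{lemma}

\begin{proof}
The two classes of an internal partition are cores. Conversely, let $C_1,C_2$ be disjoint cores,
and let $S$ be a maximal core with $C_1\subseteq S\subseteq V\setminus C_2$. A vertex
$v\notin S\cup C_2$ has $d_v(S)<d_v/2$, since otherwise $S\cup\{v\}$ would be a core. A vertex
$v\in C_2$ has $d_v(V\setminus S)\geq d_v(C_2)\geq d_v/2$. Hence $V\setminus S$ is a core as well.
\end{proof}

\begin{lemma}
\label{lem:peel}
A core-free set $U$ has an enumeration $u_1,\ldots,u_m$ such that the sets
$U^i=U\setminus\{u_1,\ldots,u_i\}$ satisfy
\begin{equation}
\label{eq:peel}
\cH(U^i)\leq\cH(U^{i-1})-s_{u_i},\qquad 1\leq i\leq m.
\end{equation}
Moreover,
\begin{equation}
\label{eq:corefree}
\cH(U)\geq s(U)\geq|U|,\qquad e(U)\leq\tfrac12\sum_{v\in U}(d_v-s_v).
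\end{equation}
\end{lemma}

\begin{proof}
As long as $U^{i-1}$ is non-empty, it is not a core. By \eqref{eq:parity} it therefore contains a
vertex $u_i$ with $d_{u_i}(U^{i-1})\leq\frac12(d_{u_i}-s_{u_i})$. Now \eqref{eq:flip} gives
\eqref{eq:peel}. Summing \eqref{eq:peel} over $i$ gives the first bound in \eqref{eq:corefree}. The
second follows from $e(U)=\sum_id_{u_i}(U^{i-1})$.
\end{proof}

We call such an enumeration a \emph{peeling} of $U$. The next lemma contains everything that we
use about a graph without an internal partition.

\begin{lemma}
\label{lem:saddle}
Suppose that $G$ has maximal degree at most $\Delta$ and has no internal partition.\\
{\rm (a)} Every set with fewer than $n/(\Delta+1)$ vertices is core-free.\\
{\rm (b)} For real $L$ with $4\leq L\leq n/(\Delta+1)$ there are disjoint sets $S_L,Z_L\subseteq V$,
with $Z_L$ non-decreasing in $L$, such that
\begin{equation}
\label{eq:mass}
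s(Z_L)\leq2L,
\end{equation}
and such that every ordering of $Z_L$ has an initial segment $U$ with
\begin{equation}
\label{eq:climb}
\cH(S_L\cup U)\geq\max\big\{\cH(S_L),\cH(S_L\cup Z_L)\big\}+L-3.
\end{equation}
\end{lemma}

\begin{proof}
(a) Let $C$ be a core. By Lemma~\ref{lem:cores}, $V\setminus C$ is core-free. Hence
\eqref{eq:corefree} gives $n-|C|\leq\cH(C)\leq\Delta|C|$, that is, $|C|\geq n/(\Delta+1)$.

\smallskip\noindent
(b) Take an ordering of height $\Gamma^\star$. Since $V$ is a core, there is a shortest initial
segment that contains a core. Write it as $A\cup\{z\}$, with $z$ its last vertex, and put
$B=V\setminus(A\cup\{z\})$. Then $A$ is core-free by minimality, $B$ is core-free by
Lemma~\ref{lem:cores}, and
\begin{equation}
\cH(A)\leq\Gamma^\star,\qquad\cH(B)=\cH(A\cup\{z\})\leq\Gamma^\star.
\end{equation}
By \eqref{eq:corefree} we have $|B|\leq\cH(A\cup\{z\})\leq\Delta(|A|+1)$, and so
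$|A|\geq n/(\Delta+1)-1$. The same bound holds for $|B|$, because $\cH(A)=\cH(B\cup\{z\})$.

Fix peelings of $A$ and $B$. Let $X_L$ be the shortest initial segment of the peeling of $A$ with
$s(X_L)\geq L-3$, and define $Y_L\subseteq B$ in the same way. These exist because
$|A|,|B|\geq L-1$. Put
\begin{equation}
S_L=A\setminus X_L,\qquad Z_L=X_L\cup\{z\}\cup Y_L.
\end{equation}
Clearly $Z_L$ is non-decreasing in $L$. Since all slopes are at most $2$, we have
$s(X_L),s(Y_L)\leq L-1$, which gives \eqref{eq:mass}. The complement of $S_L\cup Z_L$ is
$B\setminus Y_L$, so \eqref{eq:peel} gives
\begin{equation}
\label{eq:ends}
\max\big\{\cH(S_L),\cH(S_L\cup Z_L)\big\}\leq\Gamma^\star-(L-3)<\Gamma^\star.
\end{equation}

Given an ordering of $Z_L$, order $V$ as follows: first $S_L$, in the reverse of the peeling order
of $A$, then $Z_L$ in the given order, and finally $B\setminus Y_L$, in the peeling order of $B$. By
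\eqref{eq:peel}, the energy increases during the first stage and decreases during the third. By
\eqref{eq:ends}, it is below $\Gamma^\star$ throughout both. Since every ordering of $V$ has height at
least $\Gamma^\star$, some initial segment $U$ of $Z_L$ satisfies $\cH(S_L\cup U)\geq\Gamma^\star$.
Together with \eqref{eq:ends}, this is \eqref{eq:climb}.
\end{proof}


\section{A Gaussian sweep}
\label{s:sweep}

In this section we construct orderings that compete with \eqref{eq:climb}. For $D\geq2$ and
$\Delta\geq3$, put
\begin{equation}
\label{eq:kappa}
\psi(D)=D\Big(\frac14-\frac1\pi\arcsin\frac1{\sqrt D}\Big),\qquad
\kappa_\Delta=\max_{D\in\{3,\ldots,\Delta\}}\frac{2\psi(D)}{D-2}.
\end{equation}
For $D\geq3$ we have $D\arcsin(D^{-1/2})>\sqrt D>\pi/2$, and hence $\psi(D)<\frac14(D-2)$. Together
with Appendix~A, this gives
\begin{equation}
\label{eq:kappabounds}
\kappa_\Delta<\tfrac12\quad\forall\,\Delta\geq3,\qquad\kappa_{10}<0.37.
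\end{equation}
We write $\Phi$ for the standard normal distribution function.

\begin{lemma}
\label{lem:sweep}
For all $\Delta\geq3$, $a\geq2$ and $\varepsilon>0$ there is a $C<\infty$ with the following property.
Let $G$ have maximal degree at most $\Delta$, and let $S,Z\subseteq V$ be disjoint sets such that
$e(U)\leq a|U|$ for all $U\subseteq Z$. Then $Z$ has an ordering such that, for each initial segment
$U$, there is a $u\in[-\infty,\infty]$ with
\begin{equation}
\label{eq:sweep}
\begin{aligned}
\cH(S\cup U)\leq{}&(1-\Phi(u))\,\cH(S)+\Phi(u)\,\cH(S\cup Z)\\
&+\kappa_\Delta\big(1-\tfrac1a\big)\,e(Z)\,\mathrm{e}^{-u^2/2}+\varepsilon|Z|+C.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $Z\neq\emptyset$. Distances and edges below refer to the induced graph $G[Z]$. For
$v\in Z$, put
\begin{equation}
D_v=\max\{2,d_v(Z)\},\qquad\alpha_v=\arcsin(D_v^{-1/2})\in(0,\tfrac\pi4].
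\end{equation}

\medskip\noindent
{\bf Step 1: Unit vectors.}
Give each $v\in Z$ one half-edge for each incident edge, and add dummy half-edges until it has $D_v$
of them. Consider the following non-backtracking walk. When it leaves a vertex along a genuine
half-edge, it arrives at the other end of the edge through the matching half-edge. When it leaves
along a dummy half-edge, it returns to the same vertex through that half-edge. In both cases it
next leaves along a half-edge chosen uniformly among those other than the one through which it
arrived.

Fix $R\in\N$. Let $p_v$ be the law of the position of the walk that starts from a uniform half-edge
at $v$ and makes a number of steps that is uniform on $\{1,\ldots,R\}$. Then $x_v=\sqrt{p_v}$ is a unit
vector in $\R^Z$, supported within distance $R$ of $v$.

Let $vv'$ be an edge. Let $\nu^t$ be the law of the position after $t$ steps of the walk from $v$ whose
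first half-edge is uniform among those not belonging to $vv'$. Define $\nu'^{\,t}$ in the same way
from $v'$. Conditioning on the first half-edge, we see that the law at time $t\geq1$ of the walk from
a uniform half-edge at $v$ is
\[
\cos^2\!\alpha_v\;\nu^t+\sin^2\!\alpha_v\;\nu'^{\,t-1}.
\]
The measures $\nu=R^{-1}\sum_{t=1}^{R-1}\nu^t$ and $\nu'=R^{-1}\sum_{t=1}^{R-1}\nu'^{\,t}$ have mass
$1-1/R$, and pointwise
\begin{equation}
p_v\geq\cos^2\!\alpha_v\;\nu+\sin^2\!\alpha_v\;\nu',\qquad
p_{v'}\geq\sin^2\!\alpha_{v'}\;\nu+\cos^2\!\alpha_{v'}\;\nu'.
\end{equation}
By the Cauchy--Schwarz inequality,
$\sqrt{p_vp_{v'}}\geq\cos\alpha_v\sin\alpha_{v'}\,\nu+\sin\alpha_v\cos\alpha_{v'}\,\nu'$. Summing over $Z$,
we get
\begin{equation}
\langle x_v,x_{v'}\rangle\geq\big(1-\tfrac1R\big)\sin(\alpha_v+\alpha_{v'}).
\end{equation}
Since $\alpha_v+\alpha_{v'}\leq\pi/2$ and $\arccos$ is uniformly continuous, the angle $\varphi_{vv'}$
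between $x_v$ and $x_{v'}$ satisfies
\begin{equation}
\label{eq:angle}
\varphi_{vv'}\leq\tfrac\pi2-\alpha_v-\alpha_{v'}+\delta_R,
\end{equation}
where $\delta_R$ depends on $R$ only and tends to $0$ as $R\to\infty$.

\medskip\noindent
{\bf Step 2: The sum of the angles.}
Let $Z^*=\{v\in Z\colon\,d_v(Z)\geq2\}$. Vertices outside $Z^*$ have $\alpha_v=\pi/4$, and $\psi(2)=0$.
Therefore
\begin{equation}
\sum_{vv'}\Big(\frac12-\frac{\alpha_v+\alpha_{v'}}\pi\Big)
=\sum_{v\in Z^*}\psi(D_v)\leq\frac{\kappa_\Delta}2\sum_{v\in Z^*}(D_v-2),
\end{equation}
where the first sum runs over the edges of $G[Z]$. Using $|Z^*|\geq e(Z^*)/a$ and $2-2/a\geq1$, we find
\begin{equation}
\sum_{v\in Z^*}(D_v-2)=2e(Z^*)+e(Z^*,Z\setminus Z^*)-2|Z^*|\leq\big(2-\tfrac2a\big)e(Z).
\end{equation}
Choose $R$ so large that $a\delta_R/\pi\leq\varepsilon/3$. Then \eqref{eq:angle} yields
\begin{equation}
\label{eq:anglesum}
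\frac1\pi\sum_{vv'}\varphi_{vv'}\leq\kappa_\Delta\big(1-\tfrac1a\big)e(Z)+\tfrac13\varepsilon|Z|.
\end{equation}

\medskip\noindent
{\bf Step 3: The mean energy.}
Let $g$ be a standard Gaussian vector in $\R^Z$, and put $\xi_v=\langle x_v,g\rangle$ and
$U(u)=\{v\in Z\colon\,\xi_v\leq u\}$. Each $\xi_v$ is standard normal. For two standard normals with
correlation $\rho$, the derivative with respect to $\rho$ of the probability that both are at most $u$
equals their joint density at $(u,u)$, which is
$\mathrm{e}^{-u^2/(1+\rho)}/(2\pi\sqrt{1-\rho^2})$. Integrating from $\rho=\cos\varphi_{vv'}$ to $\rho=1$,
we obtain
\begin{equation}
\label{eq:cross}
\PP\big(\text{exactly one of $v,v'$ lies in $U(u)$}\big)
=\frac1\pi\int_0^{\varphi_{vv'}}\mathrm{e}^{-u^2/(1+\cos\varphi)}\,\mathrm{d}\varphi
\leq\frac{\varphi_{vv'}}\pi\,\mathrm{e}^{-u^2/2}.
\end{equation}
For every $U\subseteq Z$,
\begin{equation}
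\label{eq:decomp}
\cH(S\cup U)=\cH(S)+\sum_{v\in U}\ell_v+e(U,Z\setminus U),\qquad
\ell_v=d_v\big(V\setminus(S\cup Z)\big)-d_v(S).
\end{equation}
In particular, $\sum_{v\in Z}\ell_v=\cH(S\cup Z)-\cH(S)$. Combining
\eqref{eq:anglesum}--\eqref{eq:decomp}, we arrive at
\begin{equation}
\label{eq:mean}
\begin{aligned}
\EE\big[\cH(S\cup U(u))\big]\leq{}&(1-\Phi(u))\,\cH(S)+\Phi(u)\,\cH(S\cup Z)\\
&+\kappa_\Delta\big(1-\tfrac1a\big)\,e(Z)\,\mathrm{e}^{-u^2/2}+\tfrac13\varepsilon|Z|.
\end{aligned}
\end{equation}

\medskip\noindent
{\bf Step 4: Concentration.}
Fix an integer $K\geq3\Delta/\varepsilon$. For $0\leq j\leq K$, put $u_j=\Phi^{-1}(j/K)\in[-\infty,\infty]$
and $U_j=U(u_j)$. Consider the $2K$ random variables
\begin{equation}
F_j=\cH(S\cup U_j)-\cH(S),\qquad N_j=|U_j\setminus U_{j-1}|,\qquad1\leq j\leq K.
\end{equation}
By \eqref{eq:decomp}, each of them is a sum over $v\in Z$ of terms that are at most $\Delta$ in absolute
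value and depend only on the coordinates of $g$ within distance $R+1$ of $v$. Terms at distance more
than $2R+2$ are independent, so all the variances are at most $C_1|Z|$ with $C_1=C_1(\Delta,R)$. By
Chebyshev's inequality, with probability at least $\frac12$ all $2K$ variables lie within
$\sqrt{4KC_1|Z|}$ of their means.

Fix such a $g$, and order $Z$ by increasing $\xi_v$, breaking ties arbitrarily. Every initial segment $U$
satisfies $U_{j-1}\subseteq U\subseteq U_j$ for some $j$. One flip changes the energy by at most $\Delta$,
and $\EE[N_j]=|Z|/K$. Hence
\begin{equation}
\cH(S\cup U)\leq\cH(S\cup U_j)+\Delta N_j
\leq\EE\big[\cH(S\cup U(u_j))\big]+\tfrac13\varepsilon|Z|+(\Delta+1)\sqrt{4KC_1|Z|}.
\end{equation}
The last term is at most $\frac13\varepsilon|Z|+C$ for a suitable $C=C(\Delta,a,\varepsilon)$. Now
\eqref{eq:mean} gives \eqref{eq:sweep} with $u=u_j$.
\end{proof}


\section{Proof of Theorems~\ref{thm:small} and \ref{thm:sparse}}
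\label{s:proofs}

In both proofs we assume that $G$ has no internal partition, and we order a set $Z_L$ so as to violate
\eqref{eq:climb}. One sweep suffices for Theorem~\ref{thm:sparse}. For Theorem~\ref{thm:small} we split
$Z_L$ into two parts and sweep them one after the other.


\subsection{Proof of Theorem~\ref{thm:sparse}}

\begin{proof}
Put $\varepsilon=\frac12(\frac12-\kappa_\Delta)$, which is positive by \eqref{eq:kappabounds}. Let $C$ be the
larger of the constants of Lemma~\ref{lem:sweep} for $a=2$ and $a=3$. Since $2(\kappa_\Delta+\varepsilon)<1$,
we can fix an integer $L\geq4$ with
\begin{equation}
\label{eq:chooseL}
2(\kappa_\Delta+\varepsilon)L+C<L-3.
\end{equation}
Put $M=(\Delta+1)L$. Suppose that $G$ satisfies the hypotheses and has no internal partition, and let
$S_L,Z_L$ be as in Lemma~\ref{lem:saddle}.

In case (a), \eqref{eq:mass} gives $|Z_L|\leq2L\leq M$. Lemma~\ref{lem:sweep} applies with $a=2$, and
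$(1-\frac1a)e(Z_L)\leq|Z_L|\leq2L$. In case (b) all slopes equal $2$, so that $|Z_L|\leq L$.
Lemma~\ref{lem:sweep} applies with $a=3$, and $(1-\frac1a)e(Z_L)\leq2|Z_L|\leq2L$. In both cases we obtain
an ordering of $Z_L$ all of whose initial segments $U$ satisfy
\begin{equation}
\cH(S_L\cup U)\leq\max\big\{\cH(S_L),\cH(S_L\cup Z_L)\big\}+2(\kappa_\Delta+\varepsilon)L+C.
\end{equation}
By \eqref{eq:chooseL}, this contradicts \eqref{eq:climb}.
\end{proof}

\begin{remark}
{\rm The cases $d=5$ and $d=8$ of Conjecture~\ref{conj:devos} already follow, without any numerical
computation. Indeed, in a large graph without an internal partition, Lemma~\ref{lem:saddle}(a) and
\eqref{eq:corefree} show that every set $U$ of bounded size has $e(U)\leq2|U|$ when the maximal degree is
at most $6$, and $e(U)\leq3|U|$ when all degrees are even and at most $8$. This contradicts
Theorem~\ref{thm:sparse}.}
\end{remark}


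\subsection{Proof of Theorem~\ref{thm:small}}

\begin{proof}
Let $C$ be the constant of Lemma~\ref{lem:sweep} for $\Delta=10$, $a=4$ and $\varepsilon=10^{-3}$. Fix an
integer $L_0$ with $0.006\,L_0>C+3$, and put $n_0=23\cdot16^{64}L_0$. Suppose that $G$ has $n\geq n_0$
vertices, satisfies \eqref{eq:five}, and has no internal partition.

\medskip\noindent
{\bf Step 1: Density near the saddle.}
Let $L_0\leq L\leq16^{64}L_0$. Then $|Z_L|\leq2L<n/11$, so $Z_L$ is core-free by
Lemma~\ref{lem:saddle}(a). By \eqref{eq:five} and \eqref{eq:corefree},
\begin{equation}
\label{eq:dens}
e(U)\leq2s(U)\leq4|U|\qquad\forall\,U\subseteq Z_L.
\end{equation}
In particular, $e(Z_L)\leq4L$ by \eqref{eq:mass}, and so
\begin{equation}
t(L)=5-\frac{e(Z_L)}L\in[1,5].
\end{equation}
Using \eqref{eq:five} and \eqref{eq:mass} once more, we also have
\begin{equation}
\label{eq:bdry}
\cH(Z_L)=\sum_{v\in Z_L}d_v-2e(Z_L)\leq10L-2e(Z_L)=2\,t(L)\,L.
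\end{equation}

\medskip\noindent
{\bf Step 2: Choice of two scales.}
Define $L_{i+1}=\frac{16}5\,t(L_i)\,L_i$ for $0\leq i<64$. Then $L_i\leq L_{i+1}\leq16L_i$, so all these
scales lie in the range of Step~1. Since $t$ takes values in $[1,5]$, it cannot drop by more than
$\frac1{16}$ in each of $64$ successive steps. Hence there is an $i$ with
$t(L_{i+1})\geq t(L_i)-\frac1{16}$. Abbreviate
\begin{equation}
t=t(L_i),\quad L=L_{i+1},\quad S=S_L,\quad Z=Z_L,\quad Z'=Z_{L_i},\quad Z''=Z\setminus Z',
\end{equation}
and put $w=e(Z',Z'')$. Note that $Z'\subseteq Z$ and $L_i=5L/(16t)$. By \eqref{eq:bdry},
\begin{equation}
\label{eq:w}
w\leq\cH(Z')\leq2tL_i=\tfrac58L.
\end{equation}
Furthermore,
\begin{equation}
e(Z')=(5-t)L_i=\Big(\frac{25}{16t}-\frac5{16}\Big)L\leq\tfrac54L.
\end{equation}
Since $e(Z)\leq(5-t+\frac1{16})L$ and $t+\frac{25}{16t}\geq\frac52$, it follows that
\begin{equation}
e(Z'')+w=e(Z)-e(Z')\leq\Big(\frac{43}8-t-\frac{25}{16t}\Big)L\leq\tfrac{23}8L.
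\end{equation}
Also $e(Z')+w\leq\frac{15}8L$. Therefore
\begin{equation}
\label{eq:parts}
e(W)\leq\tfrac{23}8L-w,\qquad W\in\{Z',Z''\}.
\end{equation}

\medskip\noindent
{\bf Step 3: Two successive sweeps.}
Put $b=\max\{\cH(S),\cH(S\cup Z)\}$. By \eqref{eq:decomp},
\begin{equation}
\cH(S\cup Z')+\cH(S\cup Z'')=\cH(S)+\cH(S\cup Z)+2w\leq2(b+w).
\end{equation}
Hence we can label the two parts $Z',Z''$ as $W_1,W_2$ in such a way that $\cH(S\cup W_1)\leq b+w$. Apply
Lemma~\ref{lem:sweep} to the pair $(S,W_1)$ and to the pair $(S\cup W_1,W_2)$, which is allowed by
\eqref{eq:dens}. Concatenate the two orderings to get an ordering of $Z$.

In each of the two sweeps, one endpoint has energy at most $b$ and the other has energy at most $b+w$. By
\eqref{eq:kappabounds}, $\frac34\kappa_{10}<0.28$. Since $1-\Phi(u)=\Phi(-u)$ and $|Z|\leq2L$, every initial
segment $U$ of our ordering satisfies
\begin{equation}
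\label{eq:twosweeps}
\cH(S\cup U)\leq b+\sup_{u\in\R}f(u)+0.002\,L+C,
\end{equation}
where, by \eqref{eq:parts},
\begin{equation}
f(u)=w\,\Phi(u)+0.28\big(\tfrac{23}8L-w\big)\mathrm{e}^{-u^2/2}.
\end{equation}

\medskip\noindent
{\bf Step 4: The height of the detour.}
The function $f$ is non-decreasing on $(-\infty,0]$, so it suffices to consider $u\geq0$. There the
coefficient of $w$ is at least $0.5-0.28>0$. By \eqref{eq:w} we may replace $w$ by $\frac58L$, which gives
\begin{equation}
f(u)\leq L\big(p\,\Phi(u)+q\,\mathrm{e}^{-u^2/2}\big),\qquad p=\tfrac58,\quad q=0.63.
\end{equation}
The expression in brackets equals $\frac p2+q$ at $u=0$, and its derivative is
$(p/\sqrt{2\pi}-qu)\,\mathrm{e}^{-u^2/2}$. For $u\geq0$ it is therefore at most
\begin{equation}
\frac p2+q+\int_0^\infty\Big(\frac p{\sqrt{2\pi}}-qu\Big)_+\mathrm{d}u
=\frac p2+q+\frac{p^2}{4\pi q}<0.3125+0.63+0.0494<0.992.
\end{equation}
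Inserting this into \eqref{eq:twosweeps}, and recalling that $L\geq L_0$, we conclude that
\begin{equation}
\cH(S\cup U)\leq b+0.994\,L+C<b+L-3
\end{equation}
for every initial segment $U$. This contradicts \eqref{eq:climb}, so $G$ has an internal partition.
\end{proof}


\section*{Appendix A}

The bound $\kappa_{10}<0.37$ in \eqref{eq:kappabounds} is read off from the following values of the
quantities in \eqref{eq:kappa}, rounded to four decimals.

\begin{center}
\small
\begin{tabular}{c|cccccccc}
$D$ & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10\\
\hline
$\arcsin(D^{-1/2})$ & 0.6155 & 0.5236 & 0.4636 & 0.4205 & 0.3876 & 0.3614 & 0.3398 & 0.3218\\
$\psi(D)$ & 0.1623 & 0.3333 & 0.5121 & 0.6968 & 0.8864 & 1.0798 & 1.2764 & 1.4758\\
$2\psi(D)/(D-2)$ & 0.3245 & 0.3333 & 0.3414 & 0.3484 & 0.3545 & 0.3599 & 0.3647 & 0.3690
\end{tabular}
\end{center}


\end{document}
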